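\documentclass[aps,onecolumn,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage[breaklinks]{hyperref}

\begin{document}

\title{Sharp coupling thresholds for spherical accretion by normal and phantom Einstein--Maxwell--scalar black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady spherical accretion onto the static black holes of Einstein--Maxwell--scalar theories with any number of fields, arbitrary charges and arbitrary coupling functions. Let $2\Lambda$ bound the logarithmic gradient of the gauge couplings, and let the fluid be isothermal ($k=\omega$) or polytropic ($k=\Gamma-1$), with $0<k<1$. For normal fields we prove that every black hole of every such theory has exactly one critical point if and only if $k(1+2\Lambda^2)\le1$. The same inequality decides whether the accretion rate at fixed mass has a positive lower bound. Beyond the threshold, the rate of near-extremal dilaton black holes vanishes with an explicit power law. For a cold gas with $\Gamma<5/3$ these holes have at least three critical points, and the sonic radius jumps as the charge grows. We also obtain the thresholds for phantom fields, a criterion for general gases, and optimal two-sided bounds on the accretion rate.
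\end{abstract}

\maketitle

\section{Introduction}

Scalar fields coupled to gauge fields occur in Kaluza--Klein theory, supergravity and string theory. Their phantom counterparts, whose kinetic terms have the opposite sign, are used as models of dark energy. The simplest such theory is Einstein--Maxwell--dilaton (EMD) theory. Its singly charged black holes are known in closed form, both for normal~\cite{GM,GHS} and for phantom fields~\cite{GR,CFR}. For dyons, for several gauge fields, or for non-exponential couplings, the metric is in general not known explicitly.

Accretion probes these geometries all the way from infinity to the horizon. The steady spherical problem was solved by Bondi~\cite{Bondi} for a Newtonian mass and by Michel~\cite{Michel} for the Schwarzschild black hole. Babichev et al.\ extended it to phantom fluids and to charged black holes~\cite{BDE,BCDE}. In each case the rate is fixed at a critical point (CP), where the inflow becomes supersonic. Later studies cover particular Einstein--Maxwell--scalar solutions~\cite{Feng} and parametrized metrics~\cite{Yang,BC}.

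Azreg-A\"{\i}nou, Ahmed and Jamil~\cite{AAJ} treated isothermal fluids on the explicit normal and phantom EMD solutions. They proved that a CP exists outside the horizon when $M^2\ge Q^2$, and they reported non-critical accretion for some solutions with $M^2<Q^2$. Cveti\v{c}, Gibbons and Pope~\cite{CGP} found a single photon sphere for several explicit families of supergravity black holes, and remarked that no general argument for this was apparent. For radiation the photon spheres are the CPs~\cite{KH,CGP}. Gan et al.~\cite{Gan} then found numerically three photon spheres around certain scalarized black holes, so some condition on the coupling is needed.

The closest general theorem known to us is due to Chaverra and Sarbach~\cite{CS}. It gives a unique transonic flow for a class of gases that includes the polytropes with $\Gamma\le5/3$. It assumes that $A=g_{tt}$, as a function of the areal radius $R$, is close to Schwarzschild in the sense
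\begin{equation*}
-3<\frac{(R^2A_{,R})_{,R}}{RA_{,R}}<\frac{9M}{8R+M}.
\end{equation*}
This fails already for near-extremal Reissner--Nordstr\"om black holes. Chaverra, Mach and Sarbach~\cite{CMS} covered $5/3<\Gamma\le2$ on the Schwarzschild background.

Here we replace assumptions on the metric by the field equations. We consider the class $\mathcal T_\Lambda$ of Einstein--Maxwell--scalar theories whose black hole potential obeys $|\nabla\ln V|\le2\Lambda$. EMD theory with dilaton coupling $\lambda$ has $\Lambda=|\lambda|$. Table~\ref{tab} gives our necessary and sufficient conditions for the CP to be unique throughout this class. No restriction on the charges is needed. We also show that the explicit EMD solutions give the extreme values of the accretion rate in the class, and that the non-critical examples of Ref.~\cite{AAJ} are not black holes.

\begin{table}[h]
\caption{Necessary and sufficient conditions for every black hole of every theory in $\mathcal T_\Lambda$ to have exactly one CP at every ambient density.\label{tab}}
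\begin{ruledtabular}
\begin{tabular}{llll}
Scalars & Gauge fields & Isothermal, $0<\omega<1$ & Polytropic\\ \hline
normal & normal & $\omega(1+2\Lambda^2)\le1$ & $(\Gamma-1)(1+2\Lambda^2)\le1$\quad (for $1<\Gamma<2$)\\
normal & phantom & no condition & $\Lambda\le1$\quad (for $1<\Gamma\le5/3$)\\
phantom & either & no condition & no condition\quad (for $1<\Gamma\le5/3$)
\end{tabular}
\end{ruledtabular}
\end{table}

Units are geometric and the signature is $(+,-,-,-)$. Sections~\ref{secge} to~\ref{seccp} set up the flow equations and three tests for counting CPs. Section~\ref{secems} extracts the required estimates from the field equations. Normal and phantom black holes are treated in Secs.~\ref{secn} and~\ref{secp}, and the accretion rate in Sec.~\ref{secmar}. Section~\ref{seccon} concludes. The Appendix proves the inequality needed for polytropes.

\section{General equations\label{secge}}

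We write the exterior metric as
\begin{equation}\label{metric}
ds^2=A(r)dt^2-\frac{dr^2}{A(r)}-C(r)(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad r>r_h .
\end{equation}
By a \emph{black hole} we mean an asymptotically flat solution of this form, with mass $M>0$ and a regular non-degenerate horizon. Thus $A$ has a simple zero at $r_h$ and $0<C(r_h)<\infty$. In Sec.~\ref{secems} we shall see that $A_{,r}>0$ and $(AC)_{,r}>0$. We may therefore use
\begin{equation}
U=-\tfrac12\ln A
\end{equation}
as the radial variable. It runs from $0$ at infinity to $\infty$ at the horizon, and a prime denotes $d/dU$. The geometry will enter through
\begin{equation}\label{zdef}
z=\frac{CA_{,r}}{(AC)_{,r}}>0,\qquad (\ln C)'=2-\frac2z .
\end{equation}
Note that $z\to0$ at infinity and $z\to1$ at the horizon.

The accreting matter is a neutral isentropic test fluid with particle density $n$, specific enthalpy $h(n)$ and squared sound speed $a^2=d\ln h/d\ln n$. A phantom fluid has negative enthalpy, and then $h$ stands for its modulus. Let $v$ be the inflow speed measured by static observers. For a fluid at rest at infinity with density $n_\infty$, the conservation laws integrate to~\cite{Michel,AAJ}
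\begin{equation}\label{int}
\frac{C\sqrt A\,nv}{\sqrt{1-v^2}}=j,\qquad \frac{h\sqrt A}{\sqrt{1-v^2}}=h_\infty\equiv h(n_\infty).
\end{equation}
The mass of the hole changes at the rate $dM/dt=\pm4\pi h_\infty j$, the lower sign applying to phantom fluids.

We introduce three functions of $n$:
\begin{equation}\label{bspsi}
b=\frac{h}{\sqrt{1-a^2}},\qquad s=\frac{2a^2}{1+a^2},\qquad \psi=\frac{ds}{d\ln b}.
\end{equation}
Throughout, $h$ is smooth and
\begin{equation}\label{adm}
a>0,\qquad \sup a<1,\qquad \frac{db}{dn}>0,\qquad b\to\infty\ \text{ as }n\to\infty .
\end{equation}
The third condition is the usual convexity condition $1-a^2+d\ln a/d\ln n>0$. We shall refer to three kinds of fluid.

\emph{Isothermal fluids} have $p=\omega(e-e_0)$ with $0<\omega<1$, and may be ordinary or phantom. Here $h\propto n^\omega$, $a^2=\omega$ and $\psi=0$. We set $k=\omega$.

\emph{Polytropes} have $p\propto n^\Gamma$ with $1<\Gamma<2$. We set $k=\Gamma-1$. Here $h-h_0\propto n^k$, where $h_0>0$ is the rest mass. The variable $x=a^2$ increases from $0$ to $k$, and
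\begin{equation}\label{poly}
h=\frac{h_0}{1-x/k},\qquad \psi=\frac{4(k-x)(1-x)}{(1+x)^2(2+k-3x)} .
\end{equation}
For both of these kinds, $s\to s_k\equiv2k/(1+k)$ as $n\to\infty$.

\emph{Soft gases} are the fluids obeying~\eqref{adm} for which $h\to h_0>0$, $a\to0$ and $\limsup\psi<1$ as $n\to0$. By~\eqref{poly}, they include every such fluid that is a polytrope with $\Gamma<5/3$ at low density.

\section{Hamiltonian system\label{sechs}}

This section adapts Bondi's argument~\cite{Bondi} to our setting. As in Ref.~\cite{CMS}, we fix $h_\infty$ and take the squared flux as the Hamiltonian. Eliminating $v$ from~\eqref{int} gives $\mathcal H=j^2$, where
\begin{equation}\label{H}
\mathcal H(U,n)=C^2n^2\Big(\frac{h_\infty^2}{h^2}-A\Big),\qquad
\mathcal H_{,n}=2C^2n\Big(\frac{h_\infty^2}{b^2}-A\Big).
\end{equation}

We have $b(0^+)=h(0^+)<h_\infty$. This is clear if $h(0^+)=0$. Otherwise $\int_0a^2dn/n$ converges, so $\liminf_{n\to0}a=0$, and the claim follows because $b$ is monotonic. Hence the equation
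\begin{equation}\label{ns}
b(n_s)=h_\infty e^U
\end{equation}
defines a smooth increasing function $n_s(U)$, with $0<n_s(0)<n_\infty$ and $n_s\to\infty$ at the horizon. The flow is supersonic for $n<n_s$ and subsonic for $n>n_s$.

At fixed $U$, the Hamiltonian rises from $0$ to a non-degenerate maximum $J^2$ at $n_s$, and then falls to $-\infty$. Explicitly,
\begin{equation}\label{J}
J(U)=C(U)\,\Phi(U),\qquad \Phi=h_\infty\frac{na}{h}\Big|_{n=n_s(U)} .
\end{equation}
The factor $\Phi$ does not depend on the black hole. When $s$ and $\psi$ are regarded as functions of $U$, they are evaluated at $n_s(U)$. Then $s'=\psi$. On the curve $n=n_s$ we have $(J^2)'=\mathcal H_{,U}$ and $h_\infty^2/h^2=A/(1-a^2)$. With~\eqref{zdef} this gives
\begin{equation}\label{Jp}
(\ln J)'=2-\frac2z+\frac{1-a^2}{a^2}=\frac2s-\frac2z .
\end{equation}
Thus $J\to\infty$ at the horizon, where $z\to1>\sup s$. Also $J\to\infty$ at infinity, where $C\to\infty$.

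A \emph{global flow} is a continuous solution $n(U)$ of $\mathcal H=j^2$, $j>0$, that tends to $n_\infty$ at infinity and is bounded at the horizon. It requires $j\le J$ everywhere. It is subsonic for small $U$ and supersonic for large $U$, so $j=J$ somewhere. Therefore
\begin{equation}\label{min}
j=\min_{U>0}J(U).
\end{equation}

Conversely, let $j$ have this value. Choose the subsonic root of $\mathcal H=j^2$ outside a minimizer of $J$, and the supersonic root inside it. The subsonic root tends to $n_\infty$ because $j/C\to0$. The supersonic root eventually lies below any $\bar n$ with $C(r_h)h_\infty\bar n/h(\bar n)>j$, and such an $\bar n$ exists because $n/h\to\infty$. So a global flow always exists, and it is unique if $J$ has a single minimizer.

\section{Critical points\label{seccp}}

A CP is a zero of the gradient of $\mathcal H$ with $0<U<\infty$. By~\eqref{H} and~\eqref{Jp}, the CPs correspond one-to-one to the solutions of
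\begin{equation}\label{cp}
z(U)=s(U).
\end{equation}
This is the condition $v^2=a^2=C^2A_{,r}/(C^2A)_{,r}$ of Ref.~\cite{AAJ}. The difference $z-s$ is negative near $U=0$ and positive for large $U$. This leads to three tests.

\medskip
(T1) \emph{If $z'>\psi$ at every CP, there is exactly one CP. It is a saddle, and the global flow is unique and smooth.}

Indeed, $z-s$ crosses each of its zeros upwards, so it has only one. There $J''>0$, and the Hessian determinant of $\mathcal H$ equals $\mathcal H_{,nn}(J^2)''<0$. The level set through the CP therefore consists locally of two smooth graphs $n(U)$, each crossing $n=n_s$. The global flow is one of them.

\medskip
(T2) \emph{If $z>s$ at $U_1$ and $z<s$ at some $U_2>U_1$, there are at least three CPs.}

This is the intermediate value theorem.

\medskip
(T3) \emph{Let $F$ be smooth, positive on $[0,\zeta_\infty)$ and zero at $\zeta_\infty$, and let $\zeta'=F(\zeta)$, $\zeta(0)=0$. Suppose that $z(U)\to\zeta(U)$ pointwise along a family of black holes. Suppose that $h\to h_0>0$ and $a\to0$ as $n\to0$, that $\psi<F(s)$ for small $n$, and that at some density either $s\ge\zeta_\infty$ or $\psi>F(s)$. Then for each $n_\infty$ in some open interval, all members of the family close enough to the limit have at least three CPs.}

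To prove this, consider
\begin{equation}\label{G}
G(n)=\ln b-\zeta^{-1}(s),\qquad \frac{dG}{d\ln b}=1-\frac{\psi}{F(s)},
\end{equation}
on the largest interval $(0,n^*)$ on which $s<\zeta_\infty$. The function $G$ starts at $\ln h_0$ and initially increases strictly. If $n^*<\infty$, then $G\to-\infty$ at $n^*$. If $n^*=\infty$, its derivative is negative somewhere. In both cases there are $n_1<n_2$ with $G(n_1)>\max\{G(n_2),\ln h_0\}$. Choose $n_\infty$ so that
\begin{equation}\label{window}
\max\{G(n_2),\ln h_0\}<\ln h_\infty<G(n_1),
\end{equation}
and put $U_i=\ln[b(n_i)/h_\infty]$. Then $U_1>\zeta^{-1}(s(n_1))>0$ and $U_1<U_2<\zeta^{-1}(s(n_2))$. In other words,
\begin{equation}\label{cross}
\zeta(U_1)>s(U_1),\qquad \zeta(U_2)<s(U_2).
\end{equation}
These strict inequalities hold for $z$ near the limit, and (T2) applies. If $n^*<\infty$, we may take $G(n_2)<\ln h_0$, so the interval contains all sufficiently small $n_\infty$.

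\section{Einstein--Maxwell--scalar black holes\label{secems}}

With the sign conventions of Refs.~\cite{CFR,AAJ}, the Lagrangian is
\begin{equation}\label{L}
\mathcal L=R-2\eta_1G_{ab}(\phi)g^{\alpha\beta}\phi^a_{,\alpha}\phi^b_{,\beta}
+\eta_2\big[f_{IJ}(\phi)F^I_{\alpha\beta}F^{J\alpha\beta}+\vartheta_{IJ}(\phi)F^I_{\alpha\beta}\,{}^*\!F^{J\alpha\beta}\big].
\end{equation}
The gauge fields are Abelian, and $G_{ab}$ and $f_{IJ}$ are positive definite. Scalars are phantom for $\eta_1=-1$, and gauge fields are phantom for $\eta_2=-1$. All fields are static and spherically symmetric. Solving the Maxwell equations produces the black hole potential $V(\phi)$, a positive quadratic form in the electric and magnetic charges~\cite{GKK,FGK}. For one gauge field with $\vartheta=0$ it is $V=Q^2/f+Q_m^2f$.

A theory belongs to $\mathcal T_\Lambda$ if, for all nonzero charges,
\begin{equation}\label{class}
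|\nabla\ln V|\le2\Lambda ,
\end{equation}
where the gradient and norm are those of $G_{ab}$. We write
\begin{equation}
\nu=1+\Lambda^2 .
\end{equation}
Any number of dilatons with $f_{IJ}=\delta_{IJ}\exp(2\vec\lambda_I\cdot\vec\phi)$ gives a theory with $\Lambda=\max_I|\vec\lambda_I|$. The couplings $f=\cosh2\Lambda\phi$ and $f=1+4\Lambda^2\phi^2$, used in models of spontaneous scalarization~\cite{Fer}, also satisfy~\eqref{class}.

One of the Einstein equations is $(AC)_{,rr}=2$. Hence
\begin{equation}\label{AC}
AC=\rho^2-\mu^2,\qquad \rho=r-r_h+\mu,\qquad \mu=\tfrac12CA_{,r}\big|_{r_h}=2TS>0,
\end{equation}
where $T$ is the Hawking temperature and $S$ is one quarter of the horizon area. Put $\rho=\mu\coth\mu\tau$, so that $\tau$ runs from $0$ at infinity to $\infty$ at the horizon. A dot denotes $d/d\tau=-AC\,d/dr$. The Komar mass $m=\dot U=CA_{,r}/2$ runs from $M$ to $\mu$. In these variables
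\begin{equation}\label{zC}
C=\frac{\mu^2e^{2U}}{\sinh^2\mu\tau},\qquad z=\frac m\rho,\qquad y\equiv\frac\mu\rho=\tanh\mu\tau .
\end{equation}

The remaining field equations are those of Refs.~\cite{GKK,FGK}, with the signs $\eta_1$ and $\eta_2$ inserted. With $W=\eta_2AV$ and $\sigma=|\dot\phi|$, they read
\begin{equation}\label{fe}
\dot m=-W,\qquad \frac{D\dot\phi}{d\tau}=\frac{\eta_1}2W\,\nabla\ln V,\qquad W=m^2-\mu^2+\eta_1\sigma^2 .
\end{equation}
If all charges vanish, then $m=\mu$ and $\sigma=0$. This is the Schwarzschild solution, which we count as normal. Otherwise $W$ has the sign of $\eta_2$, so $m$ moves monotonically from $M$ to $\mu$. In particular $m>0$. Together with~\eqref{AC}, this proves the two monotonicity claims of Sec.~\ref{secge}.

Since $\int_0^\infty|W|d\tau=|M-\mu|$ is finite, $W\to0$ along some sequence $\tau\to\infty$. By the last equation in~\eqref{fe}, $\sigma\to0$ along the same sequence. The second equation and~\eqref{class} give $|\dot\sigma|\le\Lambda|W|$ almost everywhere. Integrating from the horizon, we obtain
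\begin{equation}\label{sig}
\sigma\le\Lambda|m-\mu| .
\end{equation}
For one exponential coupling and one charge this is an equality. At infinity it then amounts to the known formula for the dilaton charge~\cite{Pacilio}.

Next we differentiate $z=m/\rho$, using $\dot\rho=-(\rho^2-\mu^2)$ and $\dot U=m$. The result is
\begin{equation}\label{zp}
z'=1-y^2-\frac{W}{m\rho}=(1-z)\Big(1+\frac{y^2}z\Big)-\eta_1\frac{\sigma^2}{m\rho}.
\end{equation}

For comparison we need the singly charged EMD solutions, which have $V=Q^2e^{-2\lambda\phi}$ with $\lambda\ge0$. For them $\dot\phi=\eta_1\lambda(m-\mu)$, so
\begin{equation}\label{ode}
m'=-\frac{W_\lambda(m)}m,\qquad \tau'=\frac1m,\qquad W_\lambda(m)=m^2-\mu^2+\eta_1\lambda^2(m-\mu)^2 .
\end{equation}
We denote the solution with $m(0)=M$ and $\tau(0)=0$ by $\mathcal S_\lambda(M,\mu)$. Its metric is~\cite{GM,GHS,CFR}
\begin{equation}\label{emd}
A=f_+f_-^\gamma,\qquad C=r^2f_-^{1-\gamma},\qquad f_\pm=1-\frac{r_\pm}r,\qquad \gamma=\frac{1-\eta_1\lambda^2}{1+\eta_1\lambda^2},
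\end{equation}
where
\begin{equation}\label{rpm}
r_-=(1+\eta_1\lambda^2)(M-\mu),\qquad r_+=r_-+2\mu,\qquad \eta_2Q^2=(M-\mu)r_+ .
\end{equation}
The case $\eta_1\lambda^2=-1$ is understood as a limit. The solution is a black hole exactly when $r_+>0$. For $\lambda=0$ it is the normal or phantom Reissner--Nordstr\"om black hole.

\section{Accretion by normal black holes\label{secn}}

In this section $\eta_1=\eta_2=+1$, so $m\ge\mu$. Consider
\begin{equation*}
Y=\frac{e^U(1-z)}{\sqrt{1-y^2}}=e^U\Big(\cosh\mu\tau-\frac m\mu\sinh\mu\tau\Big),
\end{equation*}
which equals $d\sqrt C/dr$. Equations~\eqref{fe} give $\dot Y=\sigma^2e^U\sinh(\mu\tau)/\mu\ge0$, and $Y=1$ at infinity. Hence
\begin{equation}\label{focus}
z<1,\qquad 1-y^2\le\frac{(1-z)^2}A .
\end{equation}
By~\eqref{sig} we have $\sigma^2/(m\rho)\le\Lambda^2z$. Equation~\eqref{zp} then yields our basic estimate,
\begin{equation}\label{key}
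z'\ge1-\nu z+\frac{y^2(1-z)}z>1-\nu z .
\end{equation}

The outer inequality is saturated by $\mathcal S_\Lambda(M,\mu)$ in the extremal limit $\mu\to0$. Indeed, continuous dependence in~\eqref{ode} gives $m\to Me^{-\nu U}$ and $\tau\to(e^{\nu U}-1)/(\nu M)$ at each $U$. By~\eqref{zC},
\begin{equation}\label{ext}
z\to\zeta_*=\frac{1-e^{-\nu U}}\nu,\qquad C\to C_*=\frac{\nu^2M^2e^{2U}}{(e^{\nu U}-1)^2},
\end{equation}
and $\zeta_*'=1-\nu\zeta_*$.

\subsection{General fluids}

Suppose that the equation of state obeys
\begin{equation}\label{crit}
\psi\le1-(1+\Lambda^2)s\qquad\text{for all }n .
\end{equation}
At a CP we have $z=s$, so~\eqref{key} gives $z'>\psi$, and (T1) applies. Now suppose instead that a soft gas violates~\eqref{crit} at some density. Then (T3) applies to the family~\eqref{ext}, with $F(\zeta)=1-\nu\zeta$. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{If a fluid satisfies~\eqref{adm} and~\eqref{crit}, every normal black hole of every theory in $\mathcal T_\Lambda$ has exactly one CP, for every $n_\infty$. This CP is a saddle and carries the unique global flow. For soft gases~\eqref{crit} is also necessary: if it fails, then for each $n_\infty$ in an open interval, $\mathcal S_\Lambda(M,\mu)$ has at least three CPs for all small $\mu/M$.}

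\subsection{The case \pmb{$k(1+2\Lambda^2)\le1$}}

We now take an isothermal or polytropic fluid. The condition $k(1+2\Lambda^2)\le1$ is the same as $\nu s_k\le1$. For an isothermal fluid this is~\eqref{crit}. For a polytrope with $\Gamma\le5/3$, the Appendix shows that
\begin{equation}\label{psib}
\psi\le1-\frac s{s_k},
\end{equation}
so~\eqref{crit} holds again.

For $5/3<\Gamma<2$, condition~\eqref{crit} fails at low density. The Appendix shows that the term $y^2(1-z)/z$ in~\eqref{key} makes up the deficit at every CP. Thus (T1) applies in all three cases.

\subsection{The case \pmb{$k(1+2\Lambda^2)>1$}}

Here $1/\nu<s_k<1$, and in particular $\Lambda>0$. For any given $n_\infty$ we construct a theory in $\mathcal T_\Lambda$, with one scalar and one gauge field, and a black hole of that theory with at least three CPs.

Fix a unit of length. Choose a smooth function $P(\xi)$ on $[0,\infty)$ with $0\le P_{,\xi}\le\Lambda$, such that $P=\Lambda\xi$ for $\xi\le1$ and $P$ is constant for $\xi\ge2$. Then $P\le2\Lambda$. For $0<\mu<1$ and $M>3$, solve
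\begin{equation}\label{design}
\dot m=-W,\qquad \dot\phi=P(m-\mu),\qquad \dot U=m,\qquad W\equiv m^2-\mu^2+[P(m-\mu)]^2,
\end{equation}
with $m=M$ and $\phi=U=0$ at $\tau=0$. Then $m$ decreases exponentially to $\mu$, and $\phi$ increases strictly to a finite value $\phi_h$. We may therefore define $V(\phi)=e^{2U}W$ on $[0,\phi_h)$. Differentiation gives
\begin{equation}
\frac{d\ln V}{d\phi}=-2P_{,\xi},\qquad \ddot\phi=-WP_{,\xi}=\frac W2\frac{d\ln V}{d\phi}.
\end{equation}
So all of the equations~\eqref{fe} hold.

The function $V$ is constant near $0$ and proportional to $e^{-2\Lambda\phi}$ near $\phi_h$. It therefore extends smoothly to all $\phi$ with $|d\ln V/d\phi|\le2\Lambda$, and $f=Q^2/V$ defines a theory in $\mathcal T_\Lambda$. The solution is smooth at $\tau=0$, so it is asymptotically flat. Near the horizon it obeys~\eqref{ode} with $\lambda=\Lambda$, so the horizon is regular.

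Let $\mu\to0$ at a fixed value of $m$. Then
\begin{equation}
z\to z_0(m)=m\int_m^M\frac{d\xi}{\xi^2+P(\xi)^2},\qquad U\to U_0(m)=\int_m^M\frac{\xi\,d\xi}{\xi^2+P(\xi)^2}.
\end{equation}
At $m_1=\sqrt M$ we have
\begin{equation}
z_0(m_1)\ge\frac{1-M^{-1/2}}{1+4\Lambda^2/M}.
\end{equation}
Fix $M$ so large that this exceeds $s_k=\sup s$. As $m\to0$ we have $z_0\to1/\nu<s_k$ and $U_0\to\infty$. Hence $z_0(m_2)<s(U_0(m_2))$ for some $m_2<m_1$. Both strict inequalities persist for small $\mu>0$, and (T2) applies.

For a polytrope with $\Gamma<5/3$ no special coupling function is needed. It is a soft gas and $s$ exceeds $1/\nu$ at high density. So (T3) applies to the family~\eqref{ext} with $n^*<\infty$. Collecting the two cases, we arrive at our main statement.

\medskip
\noindent\textbf{Result 2.} \emph{Take an isothermal fluid with $0<\omega<1$ or a polytrope with $1<\Gamma<2$, and any $n_\infty$. Every normal black hole of every theory in $\mathcal T_\Lambda$ has exactly one CP if and only if}
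\begin{equation}\label{thr}
k(1+2\Lambda^2)\le1 .
\end{equation}
\emph{If~\eqref{thr} fails, some black hole in the class has at least three CPs. For a polytrope with $\Gamma<5/3$ and small $n_\infty$, every sufficiently near-extremal EMD black hole with $\lambda=\Lambda$ is an example.}

\medskip
For instance, take the Kaluza--Klein coupling $\lambda=\sqrt3$ and $\Gamma=4/3$. At $x=1/11$, Eq.~\eqref{G} gives $e^{2G}/h_0^2=1331/(640\sqrt3)>(12/11)^2$. By~\eqref{poly} and~\eqref{window}, at least three CPs occur near extremality whenever the ambient sound speed is at most $1/6$.

The photon spheres are the stationary points of $C/A$. By~\eqref{zdef} they solve $z=1/2$, which is~\eqref{cp} with $\omega=1/3$. Hence the photon sphere is unique for every coupling function with $\Lambda\le1$, and no larger bound has this property.

\subsection{The explicit solutions with \pmb{$M^2<Q^2$}}

For the metric~\eqref{emd}, with any signs $\eta_1$ and $\eta_2$, we have $m=M-\eta_2Q^2/r$ and $\rho=r-(r_++r_-)/2$. For an isothermal fluid, Eq.~\eqref{cp} is then the quadratic of Ref.~\cite{AAJ},
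\begin{equation}
s_k\,r\Big(r-\frac{r_++r_-}2\Big)-Mr+\eta_2Q^2=0 .
\end{equation}
At $r=r_+$ the left-hand side equals $(s_k-1)\mu r_+<0$. So exactly one root lies outside the horizon, whatever the value of $Q^2/M^2$.

For normal fields, $r_+>r_-$ is equivalent to $Q^2<(1+\lambda^2)M^2$. The non-critical cases in Fig.~1 of Ref.~\cite{AAJ} therefore have $r_-\ge r_+$. Their singularity at $r_-$ is not covered by a regular horizon.

\section{Accretion by phantom black holes\label{secp}}

In this section the fluid is isothermal, or polytropic with $\Gamma\le5/3$. In both cases $\psi\le1-s/s_k<1-s$.

\subsection{The case \pmb{$\eta_1=-1$}}

At a CP we have $z=s<1$. The second form of~\eqref{zp} gives $z'>1-s>\psi$, so (T1) applies. Neither the sign $\eta_2$ nor the bound~\eqref{class} has been used.

\subsection{The case \pmb{$\eta_1=+1$, $\eta_2=-1$}}

Now $W<0$ and $m<\mu$, so $0<z<y<1$. The first form of~\eqref{zp} gives
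\begin{equation}\label{pm}
z'>1-y^2>0 .
\end{equation}
This settles isothermal fluids for every coupling function.

For polytropes, first let $\Lambda\le1$. By~\eqref{sig}, $-W\ge\mu^2-m^2-(\mu-m)^2=2m(\mu-m)$. Therefore
\begin{equation}
z'\ge1-y^2+2(y-z)=1-z^2+(y-z)(2-y-z)>1-z,
\end{equation}
and (T1) applies.

Next consider $\mathcal S_\lambda(M,\mu)$ with $\lambda>1$, and put $g=(\lambda^2-1)/(\lambda^2+1)$. Then
\begin{equation}
W_\lambda=(1+\lambda^2)(m-\mu)(m-g\mu),
\end{equation}
and the black holes are the solutions with $g\mu<M<\mu$. Since $m>g\mu$, we have $y<z/g$. So~\eqref{pm} gives $z'>1-z^2/g^2$. If $s_k\le g$, then at a CP
\begin{equation*}
z'>1-\frac{s^2}{g^2}\ge1-\frac s{s_k}\ge\psi,
\end{equation*}
and the CP is unique.

If $s_k>g$, let $M$ decrease to $g\mu$. By~\eqref{ode}, $m\to g\mu$ and $\tau\to U/(g\mu)$ at each $U$. Thus $z\to g\tanh(U/g)$, which solves $\zeta'=F(\zeta)$ with $F=1-\zeta^2/g^2$. By~\eqref{psib}, $\psi<F(s)$ for $0<s<g^2/s_k$. Moreover $s$ exceeds $g$ at high density. So (T3) applies.

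The condition $s_k>g$ reads
\begin{equation}\label{thr2}
\Gamma-1>\frac{\lambda^2-1}{\lambda^2+3}.
\end{equation}
For any $\Gamma>1$ it holds when $\lambda$ is slightly larger than $1$. This completes Table~\ref{tab}.

\medskip
\noindent\textbf{Result 3.} \emph{For an isothermal fluid, every phantom black hole has exactly one CP, whatever the coupling functions. For a polytrope with $\Gamma\le5/3$, the same holds if the scalars are phantom. If only the gauge fields are phantom, it holds throughout $\mathcal T_\Lambda$ and for all $n_\infty$ if and only if $\Lambda\le1$. In that sector the explicit solutions~\eqref{emd} admit more than one CP, for some charge and some $n_\infty$, if and only if $\lambda>1$ and~\eqref{thr2} holds.}

\section{Mass accretion rate\label{secmar}}

Fix any fluid obeying~\eqref{adm} and any $n_\infty$. By~\eqref{J} and~\eqref{min}, an inequality between the functions $C(U)$ of two black holes implies the same inequality between their rates.

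\subsection{Bounds at fixed \pmb{$M$} and \pmb{$TS$}}

Let $\eta_1=+1$. Equations~\eqref{fe} and~\eqref{sig} give
\begin{equation}
-\frac{W_\Lambda(m)}m\le m'\le-\frac{W_0(m)}m .
\end{equation}
The comparison theorem for scalar differential equations yields $m_\Lambda(U)\le m(U)\le m_0(U)$, where the subscript $\lambda$ refers to $\mathcal S_\lambda(M,\mu)$. Integrating $\tau'=1/m$ gives $\tau_0\le\tau\le\tau_\Lambda$. By~\eqref{zC}, $C_\Lambda\le C\le C_0$. For $\eta_1=-1$ every inequality is reversed.

\medskip
\noindent\textbf{Result 4.} \emph{Every black hole of a theory in $\mathcal T_\Lambda$, with mass $M$ and $\mu=2TS$, satisfies}
\begin{equation}\label{sand}
j_\Lambda(M,\mu)\le j\le j_0(M,\mu)\quad(\eta_1=+1),\qquad
j_0(M,\mu)\le j\le j_\Lambda(M,\mu)\quad(\eta_1=-1).
\end{equation}
\emph{The bound by $j_\Lambda$ applies whenever $\mathcal S_\Lambda(M,\mu)$ is a black hole, which is always so for normal fields. Both bounds are attained in the class.}

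\subsection{The lowest rate at fixed \pmb{$M$}}

From now on the fields are normal. Integrating~\eqref{key} from $z(0)=0$ gives $z>\zeta_*$ for $U>0$. By~\eqref{zdef}, $[\ln(C/C_*)]'=2/\zeta_*-2/z>0$. Both $C$ and $C_*$ behave as $M^2/U^2$ near $U=0$. Hence
\begin{equation}\label{low}
C>C_*,\qquad j>j_*\equiv\inf_{U>0}C_*\Phi .
\end{equation}
By~\eqref{min} and~\eqref{ext}, $\limsup_{\mu\to0}j_\Lambda(M,\mu)\le C_*(U)\Phi(U)$ for every $U$. So $j_*$ is the exact infimum of $j$ over the class at fixed mass.

For large $U$ we have $C_*\sim\nu^2M^2e^{-2\Lambda^2U}$. By~\eqref{ns}, the ratio $e^U/h(n_s)$ stays between positive constants. Therefore
\begin{equation}\label{pos}
j_*>0\quad\Longleftrightarrow\quad\liminf_{n\to\infty}\frac{a\,n}{h^{1+2\Lambda^2}}>0 .
\end{equation}
For isothermal and polytropic fluids this is exactly~\eqref{thr}. For any gas that behaves like radiation at high density, with $h\sim\text{const}\times n^{1/3}$ and $a^2\to1/3$, it is $\Lambda\le1$.

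For an isothermal fluid,
\begin{equation*}
\Phi=n_\infty\sqrt\omega\,\big(e^U\sqrt{1-\omega}\big)^{(1-\omega)/\omega}.
\end{equation*}
Put $\delta=1-(1+2\Lambda^2)\omega$. If $\delta>0$, then $C_*\Phi$ is least where $\zeta_*=s_k$, that is, where $e^{-\nu U}=\delta/(1+\omega)$. Substitution gives
\begin{equation}\label{closed}
j_*=n_\infty M^2\,\frac{(1+\omega)^2}{4\omega^{3/2}}\,(1-\omega)^{\frac{1-\omega}{2\omega}}\Big(\frac{1+\omega}\delta\Big)^{\frac{\delta}{\nu\omega}} .
\end{equation}
If $\delta=0$, the infimum is approached as $U\to\infty$ and the last factor is replaced by $1$. As $\omega\to0$, Eq.~\eqref{closed} reduces to Bondi's isothermal value $e^{3/2}n_\infty M^2/(4\omega^{3/2})$.

The first inequality in~\eqref{low} has an optical consequence. For $\Lambda\le1$ we may take $\nu=2$, which gives $\sqrt{C/A}>2M/(1-A)>2M$. This proves, for these theories, Hod's conjecture~\cite{Hod} that the optical radius of a photon sphere is at least $2M$. The conjecture is known to fail in EMD theory with $\lambda>1$~\cite{CGP}.

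\subsection{Suppression of the rate near extremality}

Take an isothermal or polytropic fluid that violates~\eqref{thr}. We write $X_1\asymp X_2$ if the ratio lies between positive constants that depend only on the fluid, $n_\infty$ and $\Lambda$. By~\eqref{ns} and~\eqref{J}, $\Phi\asymp A^{-q}$ for $U\ge0$, where $q=(1-k)/(2k)$. On $\mathcal S_\Lambda(M,\mu)$ we have $1+\gamma=2/\nu$, and~\eqref{emd} gives
\begin{equation}\label{beta}
J\asymp r^2\Big(\frac{f_-}{f_+}\Big)^qf_-^\beta,\qquad \beta=2-\frac{1+k}{k(1+\Lambda^2)}>0 .
\end{equation}
For $r>r_+$ we have $f_-\ge f_+$ and $f_-\ge2\mu/r_+$. So the right-hand side is at least $r_+^2(2\mu/r_+)^\beta$. At $r=r_++2\mu\le2r_+$ we have $f_-/f_+=2$ and $f_-\le4\mu/r_+$. There the right-hand side is at most $2^{q+2}r_+^2(4\mu/r_+)^\beta$. By~\eqref{rpm}, $M\le r_+\le(2+\nu)M$. Thus
\begin{equation}\label{choke}
j_\Lambda(M,\mu)\asymp M^2\Big(\frac\mu M\Big)^\beta .
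\end{equation}

Finally, let the fluid be a polytrope with $\Gamma<5/3$, and let $n_\infty$ be small enough for~\eqref{cross} to hold. Since $z>\zeta_*$, a fixed neighbourhood of $U_1$ contains no CP of any $\mathcal S_\Lambda(M,\mu)$. For $\mu=M$ the black hole is Schwarzschild. Its CP is unique by Result~2 with $\Lambda=0$, and it lies at $U<U_1$ because $z-s$ changes sign on $(0,U_1)$.

On $(0,U_1]$ we have $J>C_*\Phi$, which has a positive lower bound independent of $\mu$. By~\eqref{choke}, every minimizer of $J$ therefore lies at $U>U_1$ once $\mu$ is small. As the charge grows, the sonic point must pass from one side of $U_1$ to the other without entering the excluded neighbourhood.

\medskip
\noindent\textbf{Result 5.} \emph{The infimum of $j$ over the normal black holes of mass $M$ in $\mathcal T_\Lambda$ is $j_*$. It is positive exactly under the condition in~\eqref{pos}, which is~\eqref{thr} for isothermal and polytropic fluids. When~\eqref{thr} fails, every such black hole has $j\ge\text{const}\times M^2(TS/M)^\beta$, and the EMD black holes with $\lambda=\Lambda$ attain this power law. If moreover the fluid is a polytrope with $\Gamma<5/3$ and $n_\infty$ is small, their sonic radius is a discontinuous function of the charge.}

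\section{Conclusion\label{seccon}}

Accretion of the fluids considered here onto a static black hole is always critical, whatever the ratio $Q^2/M^2$. What can fail is uniqueness of the CP, and this is governed by the scalar coupling and the stiffness of the fluid. For normal fields, the inequality $k(1+2\Lambda^2)\le1$ is equivalent both to uniqueness throughout $\mathcal T_\Lambda$ and to a positive lower bound on the rate at fixed mass. For radiation and for $\Gamma=4/3$ the limiting coupling is the string value $\Lambda=1$. For $\Gamma=5/3$ it is $\Lambda=1/2$.

We have treated shock-free test flows and non-degenerate horizons of finite area. In the phantom sectors, polytropes with $\Gamma>5/3$ remain open. Where several CPs occur, we have shown that there are at least three but have not determined their exact number. Standing shocks, stability and backreaction in that regime are natural subjects for further work.

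\section*{Appendix: The inequality \pmb{$z'>\psi$} for polytropes}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Recall that $0<x<k<1$. From~\eqref{poly} and $1-s/s_k=(k-x)/[k(1+x)]$ we find
\begin{equation}\label{a1}
\psi-\Big(1-\frac s{s_k}\Big)=\frac{(k-x)D(x)}{k(1+x)^2(2+k-3x)},\qquad D(x)=3k-2-(5k-1)x+3x^2 .
\end{equation}
The polynomial $D$ is convex, and
\begin{equation}\label{a2}
D(0)=3k-2,\qquad D(1/3)=-\tfrac43(1-k),\qquad D(k)=-2(1-k)^2 .
\end{equation}

\subsection*{Case \pmb{$1<\Gamma\le5/3$}}

Here $D(0)\le0$ and $D(k)<0$. Hence $D<0$ on $(0,k)$, which proves~\eqref{psib}.

\subsection*{Case \pmb{$5/3<\Gamma<2$}}

Consider a CP of a normal black hole, with $\nu s_k\le1$. There $z=s=2x/(1+x)$, and~\eqref{key} gives
\begin{equation}\label{a3}
z'\ge1-\frac s{s_k}+\frac{1-x}{2x}\,y^2 .
\end{equation}
If $D(x)\le0$, then $z'>\psi$ follows at once from~\eqref{a1}. So let $D(x)>0$. By~\eqref{a2} and convexity, $x<1/3$. Since $k>2/3$, this implies $x<2k-1$.

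At the CP, Eqs.~\eqref{ns} and~\eqref{poly} and the inequality $h_\infty>h_0$ give
\begin{equation*}
A=\frac{h_\infty^2}{b^2}>\Big(1-\frac xk\Big)^2(1-x).
\end{equation*}
We insert this and $1-z=(1-x)/(1+x)$ into~\eqref{focus}. The outcome is
\begin{equation}\label{a4}
y^2>\frac{(1+x)^2(k-x)^2-k^2(1-x)}{(1+x)^2(k-x)^2}.
\end{equation}
Expanding both sides verifies the identity
\begin{equation}\label{a5}
(1+x)^2(k-x)^2-k^2(1-x)=kxD(x)+x^2(2k-1-x)(3k-1-x).
\end{equation}
Its last term is positive. Therefore
\begin{equation}\label{a6}
\frac{1-x}{2x}\,y^2>\frac{k(1-x)D(x)}{2(1+x)^2(k-x)^2}.
\end{equation}
The right-hand side of~\eqref{a6} exceeds the difference in~\eqref{a1} provided that
\begin{equation}
k^2(1-x)(2+k-3x)>2(k-x)^3 .
\end{equation}
This follows on multiplying the three inequalities $k>k-x$, $k(1-x)>k-x$ and $2+k-3x>3(k-x)$. With~\eqref{a3}, we conclude that $z'>\psi$ at every CP.

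\end{document}
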